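\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Slope Number of Random Regular Graphs\\ and of Graphs with Bounded Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many slopes are needed in a straight-line drawing of an $n$-vertex graph with fixed maximum degree $\Delta$. We prove that for every $\Delta\ge6$, almost every $\Delta$-regular graph needs $\Omega(n^{1-2/(\Delta-2)}/\log^3n)$ slopes. We prove that this exponent is exact for every $\Delta\ge500$: almost every $\Delta$-regular graph has slope number $n^{1-2/(\Delta-2)+o(1)}$. Every graph with maximum degree $\Delta$ has a drawing with $O(n^{1-2/(\Delta+2)}\log n)$ slopes. Thus bounded degree implies sublinear slope number, and the worst-case exponent is $1-2/\Delta+O(\Delta^{-2})$.
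\end{abstract}

\section{Introduction}

A drawing of a graph is easier to read when its edges run in few directions. A vertex of large degree forces many directions. This paper asks how many are needed when all degrees are small.

We begin with the definitions. A \emph{drawing} of a graph $G$ places the vertices at distinct points of the plane and joins adjacent vertices by line segments, so that no edge contains a vertex other than its two ends. Crossings are allowed. The \emph{slope number} $\sn(G)$ is the least number of distinct edge slopes in a drawing of $G$.

Dujmovi\'c, Eppstein, Suderman and Wood~\cite{DESW} asked whether plane graphs of bounded degree have plane drawings with a bounded number of slopes, and Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} proved that they do. Without planarity the answer is different. Bar\'at, Matou\v{s}ek and Wood~\cite{BMW} and Pach and P\'alv\"olgyi~\cite{PP} showed that maximum degree $\Delta\ge5$ does not bound the slope number. The lower bound in~\cite{PP} is $n^{1/2-1/(\Delta-2)-o(1)}$. Dujmovi\'c, Suderman and Wood~\cite{DSW} obtained $n^{1-(8+\eps)/(\Delta+4)}$. They asked for the best possible bounds, and in particular whether graphs of bounded degree have slope number $o(n)$ \cite[Open Problem~2]{DSW}.

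Our main result determines the growth rate for almost all regular graphs of large fixed degree.

\begin{theorem}\label{thm:main}
For every fixed $\Delta\ge500$, almost every $\Delta$-regular graph on $n$ vertices has slope number
\[
n^{1-\frac{2}{\Delta-2}+o(1)}.
\]
\end{theorem}

Table~\ref{tab:summary} lists all our bounds. Three remarks help to interpret them.
\begin{itemize}
\item The lower bound holds for every $\Delta\ge6$, and its exponent is twice that of~\cite{PP}. By Theorem~\ref{thm:main}, when $\Delta\ge500$ no larger exponent holds for almost all regular graphs.
\item The general upper bound answers the $o(n)$ question of~\cite{DSW}. Together with the lower bound it determines the worst-case exponent up to $O(\Delta^{-2})$.
\item We do not determine the worst-case exponent exactly. For $5\le\Delta<500$ we have no matching upper bound for random graphs. The constant $500$ has not been optimised.
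\end{itemize}

\begin{table}[ht]
\caption{Exponents of $n$ in bounds on the slope number, ignoring factors $n^{o(1)}$. The lower bound in the last row is existential.}\label{tab:summary}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\hline
graph family & earlier $\ge$ & $\ge$ & $\le$\\\hline
almost all $5$-regular & $\frac16$ & $\frac14$ & $\frac23$\\
almost all $6$-regular & $\frac14$ & $\frac12$ & $\frac34$\\
almost all $\Delta$-regular, $\Delta\ge500$ & $1-\frac8{\Delta+4}$ & $1-\frac2{\Delta-2}$ & $1-\frac2{\Delta-2}$\\
maximum degree $\Delta\ge6$ & $\max\{\frac12-\frac1{\Delta-2},1-\frac8{\Delta+4}\}$ & $1-\frac2{\Delta-2}$ & $1-\frac2{\Delta+2}$\\\hline
\end{tabular}
\end{center}
\end{table}

Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:parabola} proves the general upper bound by placing the vertices on a parabola. Section~\ref{sec:grid} proves the upper bound in Theorem~\ref{thm:main} by placing them sparsely in a grid.

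We next describe related work and the sources of our methods. The slope number was introduced by Wade and Chu~\cite{WC}. Graphs of maximum degree three have slope number at most four~\cite{MP}. The lower bounds in~\cite{BMW,DSW} count the sign patterns of polynomials, and so does ours. The new step is to locate vertices at points of high multiplicity in a sampled line arrangement, where the Szemer\'edi--Trotter theorem limits the choices.

On a parabola, slopes are sums of coordinates. Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ} studied the number of distinct sums along the edges when the vertices are injected into an abelian group. They proved that a random $\Delta$-regular graph has $\Omega(n^{1-2/\Delta})$ sums in every group, and that a suitable group attains this, up to a polylogarithmic factor, for all graphs of maximum degree $\Delta$. Section~\ref{sec:parabola} is a simple construction of this kind in the reals, based on the product idea of Alon and Capalbo~\cite{AC}. The lower bound in~\cite{ABZZ} shows that drawings on a parabola cannot prove Theorem~\ref{thm:main}.

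Section~\ref{sec:grid} combines the second moment method with concentration, in the manner of Frieze~\cite{Frieze}. It estimates exponential moments by means of small nets, as is done in the theory of nonlinear large deviations~\cite{CD}.

\subsection{Definitions and Tools}

Graphs are simple and have vertex set $[n]=\{1,\dots,n\}$. The degree $\Delta$ is fixed, and implicit constants may depend on it. \emph{Almost every} refers to a proportion tending to $1$ as $n\to\infty$ with $\Delta n$ even. Logarithms are natural. We use the inequalities of Chernoff, Hoeffding and McDiarmid, and the following results.

\begin{itemize}
\item[(T1)] Given at most $m$ lines and $j\ge2$, there are $O(m^2/j^3+m/j)$ points that lie on at least $j$ of the lines~\cite{ST}.

\item[(T2)] If $t\ge D\ge2$, then $t$ real polynomials of degree at most $d$ in $D$ variables have at most $(50dt/D)^D$ sign patterns in $\{-,0,+\}^t$; see~\cite[Theorem~6.2.1]{Mat}.

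\item[(T3)] A $0/1$ matrix with row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$, where a zero row contributes $0$~\cite{Bregman}. A doubly stochastic matrix of order $m$ has permanent at least $m!/m^m$~\cite{Ego,Fal}.

\item[(T4)] For a symmetric nonnegative matrix $X$ of even order, let $\haf X=\sum_\mu\prod_{ij\in\mu}X_{ij}$, where $\mu$ ranges over the perfect matchings of the index set. Then $(\haf X)^2\le\per X$. Indeed, ordered pairs of perfect matchings correspond, with the same weights, to permutations whose cycles are all even; see~\cite{AF}.

\item[(T5)] Give each vertex $\Delta$ \emph{half-edges}. A \emph{pairing} is a perfect matching of the $\Delta n$ half-edges. A uniformly random pairing gives a simple graph with probability bounded away from $0$, and this graph is then a uniformly random $\Delta$-regular graph. There are at least $(cn^{\Delta/2})^n$ such graphs, for some $c>0$. A \emph{switching} replaces two pairs by two other pairs on the same four half-edges. If a function $Y$ of the pairing changes by at most $1$ under each switching, then $\Pr(|Y-\E Y|\ge s)\le2e^{-cs^2/n}$. See~\cite[Section~2]{Wormald}.
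\end{itemize}

\section{Counting Drawings}\label{sec:lower}

This section proves the following lower bound.

\begin{theorem}\label{thm:lower}
For every $\Delta\ge6$, almost every $\Delta$-regular graph has slope number $\Omega(n^{1-2/(\Delta-2)}/\log^3n)$. Almost every $5$-regular graph has slope number $\Omega(n^{1/4}/\log^3n)$.
\end{theorem}

The proof rests on a trade-off. A vertex with many possible neighbours lies on many lines through other vertices, and so it has few possible positions.

\begin{lemma}\label{lem:count}
Let $\Delta\ge5$ and $\beta=\max\{2,\frac\Delta2-1\}$. There is a constant $C$ such that, for large $n$ and $k\le n/\log n$, the number of $\Delta$-regular graphs on $[n]$ with slope number at most $k$ is at most $(Cn^2k^\beta\log^\Delta n)^n$.
\end{lemma}

\begin{proof}
Put $L=\log n$. Consider a drawing of such a graph $G$, rotated so that no edge is vertical. Let $s_1,\dots,s_k$ be distinct reals that include the gradients of all edges. Write $(x_v,y_v)$ for the position of $v$, and $\ell(v,i)$ for the line through $v$ with gradient $s_i$. Let $H$ be the graph joining two vertices when they are consecutive on one of these lines. Then $G\subseteq H$. Let $r(v)$ be the number of lines $\ell(v,i)$ that contain another vertex, so that $\deg_H(v)\le2r(v)$.

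Call $v$ \emph{rich} if $r(v)\ge16L^2$, and \emph{poor} otherwise. The \emph{level} $\rho(v)$ of a rich vertex is the largest power of two not exceeding $r(v)$.

Select each vertex independently with probability $1/L$. For rich $v$, the probability that fewer than $r(v)/(2L)$ of the lines $\ell(v,i)$ contain a selected vertex is at most $e^{-r(v)/(8L)}\le n^{-2}$. Hence there is a set $A$ of at most $2n/L$ vertices such that every rich $v$ lies on at least $\rho(v)/(2L)$ distinct lines of
\[
\mathcal L=\{\ell(a,i):a\in A,\ i\in[k]\}.
\]
There are at most $2^n$ choices for $A$. Fix $A$, the set of poor vertices, and the levels. We count the graphs that have a drawing with these data, in four steps.

\medskip\noindent\textbf{Step 1.} For each triple of pairs $(a,i)$, record the sign of the determinant formed by the coefficients of the three lines. These are at most $(nk)^3$ polynomials of degree at most three in $k+2|A|\le5n/L$ variables. By (T2) there are $e^{O(n)}$ records. For any two non-parallel lines of $\mathcal L$, the record says which lines pass through their common point. So it determines a list of the intersection points, each named by a pair of lines, together with their multiplicities.

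\medskip\noindent\textbf{Step 2.} For each rich vertex $v$, record its place in this list. Apply (T1) with $m=2nk/L$ and $j=\rho(v)/(2L)$. Since $2\le j\le k$ and $k^2\le m$, the number of choices is
\[
O(m^2/j^3)=O\bigl(n^2k^2L/\rho(v)^3\bigr).
\]
The coordinates of $v$ are now specified rational functions, of bounded degree, of the gradients and the coordinates of $A$. Their denominators have the form $s_i-s_{i'}\ne0$.

\medskip\noindent\textbf{Step 3.} For all $u,v,i$, record the signs of $x_u-x_v$ and $y_u-y_v-s_i(x_u-x_v)$. This determines $H$. Suppose there are $b$ poor vertices. After we substitute the functions from Step~2 and multiply by the squares of the denominators, we have at most $2n^2k$ polynomials of bounded degree in at most $D=2b+\lfloor5n/L\rfloor$ variables. Since $(n/D)^D\le e^n$, by (T2) the number of records is at most
\[
\bigl(O(n^2k/D)\bigr)^D\le e^{O(n)}(nk)^{2b}.
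\]

\medskip\noindent\textbf{Step 4.} Choose $G$ inside $H$. Let $X$ be the $0/1$ matrix on the half-edges that records adjacency of their vertices in $H$. By (T4), the number of choices is at most
\[
\haf X\le(\per X)^{1/2}\le\prod_v\bigl(\Delta\deg_H(v)\bigr)^{\Delta/2}.
\]
The factor for $v$ is $O(L^\Delta)$ if $v$ is poor, and $O(\rho(v)^{\Delta/2})$ if $v$ is rich.

\medskip
Up to an overall factor $e^{O(n)}$, a poor vertex thus contributes $n^2k^2L^\Delta$, and a rich vertex of level $\rho$ contributes $n^2k^2L\rho^{\Delta/2-3}$. There are $O(L)$ levels, each at most $k$. Summing over the data gives at most
\[
e^{O(n)}\Bigl(n^2k^2L^\Delta+\sum_\rho n^2k^2L\rho^{\Delta/2-3}\Bigr)^n\le(Cn^2k^\beta L^\Delta)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $k=\lfloor c_0n^{(\Delta/2-2)/\beta}/\log^3n\rfloor$. Since $3\beta\ge\Delta$, Lemma~\ref{lem:count} gives at most $(Cc_0^\beta n^{\Delta/2})^n$ graphs. For small $c_0>0$ this is a vanishing proportion of all $\Delta$-regular graphs, by (T5). The exponent $(\Delta/2-2)/\beta$ is $\frac14$ for $\Delta=5$, and $1-\frac2{\Delta-2}$ for $\Delta\ge6$.
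\end{proof}

\section{Drawings on a Parabola}\label{sec:parabola}

We now give an upper bound that applies to every graph.

\begin{theorem}\label{thm:all}
Let $r=\lceil(\Delta+1)/2\rceil$. Every graph $G$ with $n\ge2$ vertices and maximum degree $\Delta$ has
\[
\sn(G)=O(n^{1-1/r}\log n)=O(n^{1-2/(\Delta+2)}\log n).
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. By Vizing's theorem, $E(G)$ is a union of $\Delta+1$ matchings. Taking them two at a time gives spanning bipartite subgraphs $G_1,\dots,G_r$ of maximum degree at most two. Let $m=\lceil n^{1/r}\rceil$. Set aside $O(n/m)$ edges so that each component of each $G_i$ has at most $m$ vertices.

Each component is a path or an even cycle. Give its vertices distinct numbers $t(v)\in[m]$ such that adjacent vertices have numbers differing by at most two. Choose $o\in[m]$ uniformly at random, independently for each component of each $G_i$. Put $a_i(v)=o+t(v)$ on one side of the component and $a_i(v)=-o-t(v)$ on the other. Then $|a_i(u)+a_i(v)|\le2$ for each remaining edge $uv$ of $G_i$, and $a_i$ is injective on each component.

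It follows that $j$ given vertices all receive a given vector $(a_1,\dots,a_r)$ with probability at most $m^{-rj}\le n^{-j}$. There are $O(n)$ possible vectors. So the probability that some vector is received by $j=\lceil\log n\rceil$ vertices is $O(n/j!)<1$. Fix an outcome in which this does not happen. Choose $a_0(v)\in[j]$ so that the vectors $(a_0(v),\dots,a_r(v))$ are distinct.

Let $\tau_0,\dots,\tau_r$ be reals that are linearly independent over the rationals. Place $v$ at $(x_v,x_v^2)$, where $x_v=\sum_ia_i(v)\tau_i$. The points are distinct and no three are collinear, so this is a drawing. The edge $uv$ has gradient $x_u+x_v$. Hence the remaining edges of $G_i$ have $O(jm^{r-1})$ slopes. The edges set aside add $O(n/m)$ more.
\end{proof}

\section{Drawings on a Grid}\label{sec:grid}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower} and the next result.

\begin{theorem}\label{thm:upper}
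Let $\Delta\ge500$ and $0<\eps<\frac1{100}$ be fixed, and put $Q=n^{2/(\Delta-2)}$. Almost every $\Delta$-regular graph has slope number $O(nQ^{2\eps-1})$.
\end{theorem}

In this section $n$ is large, and implicit constants may also depend on $\eps$. Note that $n=Q^{\Delta/2-1}\ge Q^{249}$. Let $\mathcal P$ be the set of primes in $[Q,2Q]$, and put
\[
R=|\mathcal P|=\Theta(Q/\log Q),\quad N=\lceil Q^{\Delta/4+\eps}\rceil,\quad\Omega=[N]^2,\quad M=N^2,\quad\delta=Q^{-3}.
\]
Thus $nQ^{1+2\eps}\le M=O(nQ^{1+2\eps})$.

The idea is to place the vertices in $\Omega$ so that the two ends of each edge are congruent modulo some $q\in\mathcal P$. Such edges have only $O(M/Q^2)$ slopes. Two random points are congruent in this way with probability about $1/Q$. So we expect a regular graph to have about $(MQ^{-\Delta/2})^n$ such placements, which is many. We turn this heuristic into a proof by a weighted second moment argument. The weights also keep the edges from passing through vertices.

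\subsection{Good Placements}

For $x,y\in\Omega$ define
\[
K(x,y)=\frac1R\sum_{q\in\mathcal P}q^2\,\one[x\equiv y\bmod q].
\]
Let $K_0(x,y)=K(x,y)$ for $x\ne y$, and $K_0(x,x)=0$. Distinct points of $\Omega$ are congruent modulo at most $\Delta$ primes of $\mathcal P$. Therefore $K\le4Q^2$ and
\[
K_0\le B:=4\Delta Q^2/R=\Theta(Q\log Q).
\]

The \emph{ideal mean} of a function of the residues $(z\bmod q)_{q\in\mathcal P}$ is its mean when these residues are independent and uniform in $\mathbb Z_q^2$. A probability measure on $\Omega$ is \emph{balanced} if, for all $j\le20$ and all distinct $q_1,\dots,q_j\in\mathcal P$, every residue class modulo $q_1\cdots q_j$ has measure within $Q^{-100}$ of $(q_1\cdots q_j)^{-2}$. A balanced measure has two immediate properties.
\begin{itemize}
\item[(B1)] If $|f|\le1$ and $f$ depends on at most $20$ residues, then the mean of $f$ is within $O(Q^{-60})$ of its ideal mean.
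\item[(B2)] Each point has measure $O(Q^{-40})$.
\end{itemize}
Consequently, if $z$ has a balanced distribution, then for all $x,y\in\Omega$,
\begin{equation}\label{eq:K}
\E K(x,z)=1+O(Q^{-36}),\qquad
\E K(x,z)K(y,z)=1+\frac{K(x,y)-1}{R}+O(Q^{-36}).
\end{equation}
By (B2), any $K$ on the left of either equation may be replaced by $K_0$.

A \emph{placement} is a sequence $p=(p_1,\dots,p_n)\in\Omega^n$. The points $p_v$ are \emph{occupied}. A vertex is \emph{repeated} if it shares its point with another vertex. A segment is \emph{blocked} if its relative interior contains an occupied point. We say $p$ is \emph{good} if:
\begin{itemize}
\item[(a)] the distribution of $p_u$, for uniformly random $u\in[n]$, is balanced;
\item[(b)] at most $n/Q$ vertices are repeated;
\item[(c)] for each $v$, there are at most $nQ^{-1-\eps/2}$ occupied points $x$ such that $K_0(p_v,x)>0$ and the segment $p_vx$ is blocked.
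\end{itemize}
We write $\E_u$ for the average over $u\in[n]$.

\begin{lemma}\label{lem:good}
The uniform measure on $\Omega$ is balanced. A uniformly random placement is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The uniform measure of a residue class is within $3/N=O(Q^{-125})$ of its ideal value. There are $Q^{O(1)}$ classes to consider and $n\ge Q^{249}$, so (a) follows from Hoeffding's inequality. The expected number of repeated vertices is at most $n^2/M=o(n/Q)$, which gives (b).

For (c), condition on $p_v$. Call $x$ a \emph{candidate} if $K_0(p_v,x)>0$. Call a candidate \emph{long} if the greatest common divisor of the coordinates of $x-p_v$ exceeds $Q^{1+\eps}$. For each $m$, there are $O(M/m^2)$ points $x\ne p_v$ congruent to $p_v$ modulo $m$. So there are $O(M/Q)$ candidates, and the number of long ones is at most
\[
\sum_{q\in\mathcal P}\ \sum_{j>Q^\eps/2}O\bigl(M/(qj)^2\bigr)=O(MQ^{-1-\eps}).
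\]
Let $Y$ count the occupied candidates that are long or have a blocked segment to $p_v$. A candidate that is not long is counted with probability at most $(n/M)^2Q^{1+\eps}\le(n/M)Q^{-\eps}$. Hence $\E Y=O(nQ^{-1-\eps})$.

One point can block at most $Q^{1+\eps}$ candidates that are not long. So moving one vertex other than $v$ changes $Y$ by at most $Q^2$. McDiarmid's inequality gives $\Pr(Y>\E Y+n/Q^2)\le e^{-2n/Q^8}$. A union bound over $v$ proves (c).
\end{proof}

Let $J$ be the $n\times n$ matrix with all entries $1/n$.

\begin{lemma}\label{lem:weights}
For each good placement $p$ there is a symmetric $n\times n$ matrix $w=w_p$ such that:
\begin{itemize}
\item[\textup{(i)}] $0\le w(u,v)\le2K_0(p_u,p_v)$, and $\E_uw(u,v)=1$ for every $v$;
\item[\textup{(ii)}] if $w(u,v)>0$ and neither $u$ nor $v$ is repeated, then $p_up_v$ is not blocked;
\item[\textup{(iii)}] $w/n-J$ has spectral norm at most $\eta$, where $\eta=o(1)$ does not depend on $p$.
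\end{itemize}
Permuting the entries of $p$ permutes the rows and columns of $w_p$ in the same way.
\end{lemma}

\begin{proof}
In this proof, matrix errors are measured by the largest absolute row sum. Let $A_0(u,v)=K_0(p_u,p_v)/n$. By \eqref{eq:K}, the row sums of $A_0$ are $1+o(1)$, and $A_0^2=J+o(1)$.

Obtain $A_1$ from $A_0$ by setting to zero the entries that violate (ii). By (c), each row sum drops by at most $BQ^{-1-\eps/2}=o(1)$. So $A_1$ has row sums $d_u=1+o(1)$, and $A_1^2=J+o(1)$. With $D=\operatorname{diag}(d_u)$ we have
\[
(D+A_1)(I-A_1+J/2)=I-A_1^2+J/2+A_1J/2+o(1)=I+o(1).
\]
Hence $D+A_1$ has an inverse of bounded norm. The unique solution of $(D+A_1)x=(1-d_u)_u$ therefore has $\max_u|x_u|=o(1)$.

Put $A(u,v)=A_1(u,v)(1+x_u+x_v)$ and $w=nA$. The row sums of $A$ are exactly $1$, and (i) and (ii) hold. Also $(A-J)^2=A^2-J=o(1)$, which gives (iii) because $A-J$ is symmetric. The construction commutes with permutations.
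\end{proof}

\subsection{Matchings and Nets}

For a symmetric matrix $X$ indexed by the half-edges, let $\langle X\rangle$ be the mean of $\prod_{ij\in\mu}X_{ij}$ over all pairings $\mu$. For a good placement $p$, let $W_p$ be the matrix whose entry at half-edges of $u$ and $v$ is $w_p(u,v)$. Adding a number to a matrix means adding it to every entry.

\begin{lemma}\label{lem:per}
Let $X$ be a matrix of order $m\in\{n,\Delta n\}$, with entries in $[0,Q^3]$ and row averages $x_i$.
\begin{itemize}
\item[\textup{(i)}] $\per X\le m!\prod_i(x_i+\delta)$.
\item[\textup{(ii)}] If $m=\Delta n$ and $X$ is symmetric, then $\langle X\rangle\le\sqrt m\prod_i(x_i+\delta)^{1/2}$.
\item[\textup{(iii)}] $\langle W_p+\delta\rangle\ge\frac12$ for every good placement $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a random $0/1$ matrix whose entries are independent with means $X_{ij}/Q^3$. Its expected permanent is $Q^{-3m}\per X$. For $d\le m$ we have $(d!)^{1/d}\le d/e+1+\log m$. By (T3) and the independence of the rows,
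\[
\per X\le\prod_i\bigl(mx_i/e+Q^3(1+\log m)\bigr)\le(m/e)^m\prod_i(x_i+\delta).
\]
This proves (i). Part (ii) follows from (T4), since the number $(m-1)!!$ of pairings satisfies $((m-1)!!)^2\ge m!/m$.

For (iii), generate a random pairing by choosing a random set $S$ of $\Delta n/2$ half-edges, and then a random bijection from $S$ to its complement. Consider the submatrix of $W_p$ with rows in $S$ and columns outside $S$. By Hoeffding's inequality for sampling without replacement, with probability at least $\frac12$ all its row averages $r_i$ and column averages $c_j$ are within $\delta/4$ of $1$.

In that case add $\delta/2+(1-r_i)+(1-c_j)\in[0,\delta]$ to entry $ij$. All row and column averages become $2+\delta/2-\bar r\ge1$, where $\bar r$ is the mean of the $r_i$. By (T3), the mean product along a random bijection is at least $1$.
\end{proof}

The next lemma is a standard sampling argument.

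\begin{lemma}\label{lem:net}
Consider $n^{O(1)}$ functions from a set of size $n^{O(1)}$ to $[0,Q^4]$. Every family of convex combinations of these functions has a subfamily, called a \emph{net}, of size at most $e^{\delta n}$, such that each member of the family is uniformly within $\delta$ of a member of the net.
\end{lemma}

\begin{proof}
Given a convex combination, sample $s=\lceil Q^{15}\rceil$ of the functions independently according to its coefficients. At a given point, the sample average differs from the combination by more than $\delta/2$ with probability at most $2e^{-Q/2}$. So some sample average is uniformly within $\delta/2$ of the combination. There are $n^{O(s)}\le e^{\delta n}$ sample averages. For each one, keep one member of the family within $\delta/2$ of it, if there is such a member.
\end{proof}

\subsection{Small Overlaps}

Let $p$ and $p'$ be independent uniformly random placements. Write $\E^*$ for expectation with the integrand replaced by $0$ unless both are good. The \emph{overlap} at $v$ is
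\[
g_v=\E_u\,w_p(u,v)\,w_{p'}(u,v).
\]
Our second moment will be bounded in terms of $\prod_vg_v^{\Delta/2}$. Bounded overlaps can be controlled using only the randomness of the vertex labels.

\begin{lemma}\label{lem:small}
For every constant $\gamma>0$,
\[
\E^*\exp\Bigl(\gamma\sum_v(\min\{g_v,8\}-1)\Bigr)\le e^{O(\delta n)}.
\]
\end{lemma}

\begin{proof}
The distribution of $p'$ is invariant under permutations. So it suffices to fix good placements with weights $w,w'$, and to average over a random permutation $\pi$ applied to the second. Define
\[
H_\pi(v,z)=\E_u\,w(u,v)\,w'(\pi u,z)\qquad(v,z\in[n]).
\]
Then $g_v=H_\pi(v,\pi v)$, and $H_\pi$ has mean $1$. For a function $\psi$ on $[n]^2$, write $\bar\psi$ for its mean and $\|\psi\|^2$ for the mean of $\psi^2$. Regarding $\psi$ as a matrix, put
\[
T\psi=(w/n)\,\psi\,(w'/n)-\bar\psi.
\]
Then $T\psi$ has mean $0$, and $\max|T\psi|\le2\max|\psi|$. By Lemma~\ref{lem:weights}(iii), $\|T\psi\|\le\eta\|\psi\|$.

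Let $\psi_\pi=\min\{H_\pi,8\}-1$. This function takes values in $[-1,7]$ and has mean at most $0$. Since $\psi_\pi^2\le\psi_\pi(H_\pi-1)$ pointwise,
\begin{equation}\label{eq:self}
\|\psi_\pi\|^2\le\overline{\psi_\pi(H_\pi-1)}=\E_u(T\psi_\pi)(u,\pi u).
\end{equation}

Apply Lemma~\ref{lem:net} to the functions $H_\pi$. This gives a set $\Psi$ of at most $e^{\delta n}$ of the functions $\psi_\pi$, such that each $\psi_\pi$ is uniformly within $\delta$ of some $\psi\in\Psi$. For that $\psi$ and any constant $\lambda>0$, inequality \eqref{eq:self} gives
\[
\exp\Bigl(\gamma\sum_v\psi_\pi(v,\pi v)\Bigr)\le e^{O(\delta n)-\lambda n\|\psi\|^2}\prod_vf(v,\pi v),\qquad\text{where }f=e^{\gamma\psi+\lambda T\psi}.
\]
Now fix $\psi$ and let $\pi$ be random. By Lemma~\ref{lem:per}(i) and the AM--GM inequality, the product has expectation at most $(\bar f+\delta)^n$. We have $f\le\frac12(e^{2\gamma\psi}+e^{2\lambda T\psi})$, and $e^x\le1+x+O(x^2)$ on any bounded interval. Therefore
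\[
\bar f\le1+(C_\gamma+C_\lambda\eta^2)\|\psi\|^2,
\]
where $C_\gamma$ depends only on $\gamma$, and $C_\lambda$ only on $\lambda$. Take $\lambda=C_\gamma+1$. Since $\eta=o(1)$, each $\psi\in\Psi$ contributes at most $e^{O(\delta n)}$. Summing over $\Psi$ completes the proof.
\end{proof}

\subsection{Large Overlaps}

Large overlaps need the randomness of the points themselves. For good placements $p,p'$, define their \emph{profile}
\[
F(z,z')=\E_u\,K_0(p_u,z)\,K(p'_u,z')\qquad(z,z'\in\Omega).
\]
By Lemma~\ref{lem:weights}(i) and \eqref{eq:K},
\begin{equation}\label{eq:F}
g_v\le4F(p_v,p'_v),\qquad0\le F\le2B,\qquad\E F=1+O(Q^{-36}).
\end{equation}
Here and below, $z$ and $z'$ are independent and uniform in $\Omega$. Put $V(F)=\E(F-1)^2$. We first show that a profile with large variance has a large average on the pairs that define it.

\begin{lemma}\label{lem:var}
$\E_vF(p_v,p'_v)-1=R^2V(F)+O(Q^{-30})$.
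\end{lemma}

\begin{proof}
Let $\widehat F(z,z')=\E_u(K(p_u,z)-1)(K(p'_u,z')-1)$. By \eqref{eq:K} and (B2), $F-1=\widehat F+O(Q^{-36})$ uniformly. By \eqref{eq:K} for the uniform measure,
\[
\E(K(x,z)-1)(K(y,z)-1)=(K(x,y)-1)/R+O(Q^{-36}).
\]
Expanding the square and applying this in both variables gives
\[
\E\widehat F^2=R^{-2}\,\E_u\E_v(K(p_u,p_v)-1)(K(p'_u,p'_v)-1)+O(Q^{-34}).
\]
The double average is $\E_v\widehat F(p_v,p'_v)$. Also $V(F)=\E\widehat F^2+O(Q^{-34})$, and $R\le Q$.
\end{proof}

The following lemma is the key estimate. Its last case uses the choice $M\ge Q^{\Delta/2+2\eps}$.

\begin{lemma}\label{lem:moment}
Let $a=\frac\Delta2+\eps$. Every profile satisfies
\[
\E\,(F-1)^2(1+F)^{a-2}\le Q^{1-\eps/2}\,V(F)+\delta.
\]
\end{lemma}

\begin{proof}
We prove the inequality for each fixed $z$, averaging over $z'$ only. So write $F(z')$ for $F(z,z')$, and put $V=\E(F(z')-1)^2$. Let $\alpha_u=K_0(p_u,z)\in[0,B]$ and $\bar\alpha=\E_u\alpha_u=1+O(Q^{-36})$. Then
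\[
F(z')=\sum_{q\in\mathcal P}f_q(z'\bmod q),\qquad\text{where }f_q(c)=\frac{q^2}{R}\,\E_u\,\alpha_u\one[p'_u\equiv c\bmod q].
\]
Since $p'$ is good, $0\le f_q\le b:=2B/R=O(\log^2Q)$. Let $t=\lfloor\Delta/4\rfloor$. We split the expectation into three ranges.

\medskip\noindent\textbf{Case 1.} $F\le2tb+8$. This range contributes at most $(\log Q)^{O(1)}V$.

\medskip\noindent\textbf{Case 2.} $2tb+8<F\le Q^{3/5}$. Call a pair $(q,c)$ \emph{heavy} if $f_q(c)>4/R$. For $x\in\Omega$, let $S(x)$ be the number of $q$ for which $(q,x\bmod q)$ is heavy. Let $X(x)$ be the sum of $f_q(x\bmod q)$ over these $q$. Then $F\le4+X$.

Let $\nu$ be the ideal mean of $S$, and put
\[
\nu'=\E_u\,\alpha_uS(p'_u)=R\sum_{(q,c)\text{ heavy}}q^{-2}f_q(c).
\]
Thus $\nu'\ge4\nu$, and the ideal mean of $X$ is $\nu'/R$.

We claim that $\nu'\le Q^{1/4}$. Suppose not. A sum of independent indicators with mean $\nu$ has twentieth central moment $O((1+\nu)^{10})$. Expanding the twentieth power into $R^{20}$ terms and applying (B1) gives the same bound for $\E_u(S(p'_u)-\nu)^{20}$. So the proportion of $u$ with $S(p'_u)\ge\nu'/2$ is $O((\nu')^{-10})=O(Q^{-5/2})$. As $\alpha_uS\le BR$, we obtain
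\[
\nu'\le\bar\alpha\nu'/2+O(BRQ^{-5/2})=\bar\alpha\nu'/2+o(1).
\]
This contradiction proves the claim.

Next we use symmetric polynomials, as in~\cite{SSS}. For each ordered $t$-tuple of distinct primes of $\mathcal P$, take the product of the corresponding summands of $X$. Let $\Sigma$ be the sum of these products. Each summand is at most $b$, so $\Sigma\ge(X/2)^t$ whenever $X\ge2tb$. A product $m$ of $t$ primes of $\mathcal P$ is at most $N$, so each residue class modulo $m$ has uniform measure at most $4m^{-2}$. Therefore
\[
\E\,X^t\one[X\ge2tb]\le2^t\,\E\Sigma\le2^{t+2}(\nu'/R)^t\le Q^{-3t/4+o(1)}.
\]
In the present range, $X\ge2tb$ and $X\ge F/2$. So this range contributes at most
\[
Q^{\frac35(a-t)-\frac34t+o(1)}\le Q^{2-3\Delta/80}=o(\delta).
\]

\medskip\noindent\textbf{Case 3.} $F>Q^{3/5}$. Here we follow the proof of the Johnson bound for codes. Put $y_q=f_q-\bar\alpha/R$, which has mean $0$ on $\mathbb Z_q^2$. Let
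\[
Y(x)=F(x)-\bar\alpha=\sum_qy_q(x\bmod q),\qquad\sigma^2=\sum_qq^{-2}\sum_cy_q(c)^2.
\]
The ideal mean of $Y^2$ is $\sigma^2$. By (B1), both $V$ and $\E_uY(p'_u)^2$ equal $\sigma^2+O(Q^{-30})$. By the definition of $f_q$ and the Cauchy--Schwarz inequality,
\[
\sigma^2=\sum_qq^{-2}\sum_cy_q(c)f_q(c)=\frac1R\,\E_u\,\alpha_uY(p'_u)\le\frac{\sqrt{2B}}{R}\bigl(\sigma^2+O(Q^{-30})\bigr)^{1/2}.
\]
Hence $\sigma^2\le3B/R^2$. The vector $y=(y_q(c))_{q,c}$ thus has Euclidean norm satisfying
\[
|y|^2\le4Q^2\sigma^2\le Q^{1+o(1)}.
\]

Let $e_x$ be the indicator vector of the $R$ pairs $(q,x\bmod q)$. Then $Y(x)=y\cdot e_x$, and $e_x\cdot e_{x'}\le\Delta$ for $x\ne x'$. Put $U=\{x\in\Omega:F(x)>Q^{3/5}\}$ and $\Gamma=\sum_{x\in U}Y(x)^2$. Then
\[
\Gamma^2=\Bigl(y\cdot\sum_{x\in U}Y(x)e_x\Bigr)^2\le|y|^2\,(R+\Delta|U|)\,\Gamma.
\]
Each term of $\Gamma$ is at least $Q^{6/5}/2$, so $\Delta|U||y|^2\le\Gamma/2$. It follows that $\Gamma\le2R|y|^2\le8Q^3\sigma^2$. Since $F\le2B$, this range contributes at most
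\[
\frac{2\Gamma(1+2B)^{a-2}}{M}\le Q^{a+1-\Delta/2-2\eps+o(1)}\sigma^2\le Q^{1-\eps+o(1)}V+o(\delta).
\]

Adding the three contributions proves the lemma.
\end{proof}

Define $\Phi(x)=1$ for $x\le2$, and $\Phi(x)=5x$ for $x>2$.

\begin{lemma}\label{lem:large}
With $a=\frac\Delta2+\eps$ and $F$ the profile of $(p,p')$,
\[
\E^*\prod_v\Phi\bigl(F(p_v,p'_v)\bigr)^a\le e^{O(\delta n)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:net} to the family of all profiles. Let $F_*$ be a member of the net within $\delta$ of $F$. Then $V(F_*)\le2V(F)+2\delta^2$, so Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:tilt}
\E_vF_*(p_v,p'_v)-1\ge\tfrac12R^2V(F_*)-3\delta.
\end{equation}
Let $\phi(x)=e^{(x-1)/B}$ for $x\le\frac32$, and $\phi(x)=(10x)^ae^{(x-1)/B}$ for $x>\frac32$. Pointwise, $\Phi(F)^a\le\phi(F_*)e^{-(F_*-1)/B}$. Hence by \eqref{eq:tilt},
\[
\prod_v\Phi\bigl(F(p_v,p'_v)\bigr)^a\le\exp\Bigl(\delta n-\frac{R^2}{2B}\,nV(F_*)\Bigr)\prod_v\phi\bigl(F_*(p_v,p'_v)\bigr).
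\]
Now fix $F_*$ and average the right side over all pairs of placements. The pairs $(p_v,p'_v)$ are independent, so the product has expectation $(\E\phi(F_*))^n$. On $[0,2B]$ we have
\[
\phi(x)\le1+(x-1)/B+O\bigl((x-1)^2(1+x)^{a-2}\bigr).
\]
Since $F_*$ is itself a profile, \eqref{eq:F} and Lemma~\ref{lem:moment} give
\[
\E\phi(F_*)\le1+O(\delta)+O(Q^{1-\eps/2})\,V(F_*).
\]
But $R^2/B=\Theta(Q/\log^3Q)$, which is much larger than $Q^{1-\eps/2}$. So each member of the net contributes at most $e^{O(\delta n)}$. Summing over the net completes the proof.
\end{proof}

\subsection{Constructing the Drawing}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A good placement $p$ \emph{fits} a pairing $\mu$ if at most $n/Q$ pairs $ij\in\mu$ have $W_p(i,j)=0$. Define
\[
Z(\mu)=M^{-n}\sum_{p\text{ fits }\mu}\ \prod_{ij\in\mu}\bigl(W_p(i,j)+\delta\bigr).
\]
We estimate the first two moments of $Z$ for a uniformly random pairing.

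Fix a good placement $p$. By Lemma~\ref{lem:per}(ii), the pairings that it does not fit contribute at most
\[
2^{-n/Q}\langle W_p+2\delta\rangle\le2^{-n/Q}e^{O(\delta n)}=o(1)
\]
to $\langle W_p+\delta\rangle$. By Lemmas~\ref{lem:good} and~\ref{lem:per}(iii), $\E Z\ge\frac14$.

For the second moment, apply Lemma~\ref{lem:per}(ii) to the entrywise product of $W_p+\delta$ and $W_{p'}+\delta$. Each of its $\Delta$ rows at $v$ has average $g_v+2\delta+\delta^2$. Thus
\[
\E Z^2\le\sqrt{\Delta n}\;\E^*\prod_v(g_v+4\delta)^{\Delta/2}.
\]
We have
\[
g_v+4\delta\le e^{\min\{g_v,8\}-1+4\delta}\;\Phi\bigl(F(p_v,p'_v)\bigr).
\]
Indeed, the first factor suffices when $g_v\le8$, and the second suffices when $g_v>8$, by \eqref{eq:F}. Apply H\"older's inequality with exponents $a/\eps$ and $2a/\Delta$. Lemma~\ref{lem:small} with $\gamma=a\Delta/(2\eps)$ and Lemma~\ref{lem:large} then give $\E Z^2\le e^{O(\delta n)}$. Therefore
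\[
\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge e^{-O(n/Q^3)}.
\]

Let $Y(\mu)$ be the least number of switchings that turn $\mu$ into a pairing with $Z>0$. By (T5),
\[
e^{-O(n/Q^3)}\le\Pr(Y=0)\le2e^{-c(\E Y)^2/n},
\]
so $\E Y=O(nQ^{-3/2})$. By (T5) again, $Y\le n/Q$ with probability $1-o(1)$. This remains true after conditioning on the graph being simple. Hence almost every $\Delta$-regular graph $G$ has a good placement $p$ such that $w_p(u,v)>0$ for all but at most $3n/Q$ edges $uv$.

Let $U$ consist of the repeated vertices and the ends of these exceptional edges. Then $|U|\le7n/Q$. Draw each $v\notin U$ at $p_v$. Add the vertices of $U$ one at a time, each at a point that lies on no line through two earlier points. By this choice and Lemma~\ref{lem:weights}(ii), no edge contains a vertex other than its ends. So we have a drawing of $G$.

By Lemma~\ref{lem:weights}(i), the ends of an edge that avoids $U$ differ by $qd$, where $q\in\mathcal P$ and $d$ is an integer vector in $[-N/Q,N/Q]^2$. The number of slopes is therefore at most
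\[
(2N/Q+1)^2+\Delta|U|=O(nQ^{2\eps-1}).\qedhere
\]
\end{proof}

The proof needs $n$ to be a large power of $Q$. This is the only reason for the restriction on $\Delta$.

\begin{open}
Does Theorem~\ref{thm:main} hold for every $\Delta\ge5$? For $\Delta=5$, the exponent $\frac14$ in Theorem~\ref{thm:lower} would have to be raised to $\frac13$.
\end{open}

\begin{open}
For $\Delta\ge5$, does every graph with maximum degree $\Delta$ have slope number at most $n^{1-2/(\Delta-2)+o(1)}$?
\end{open}

\end{document}
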